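\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hmargin=30mm,top=30mm,bottom=35mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\dashitem}{\smallskip\noindent-\enskip}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[A short proof of rational mode locking]{A short proof of rational mode locking for analytic area preserving diffeomorphisms of the $2$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\widetilde f$ lift an analytic area preserving diffeomorphism of the torus, homotopic to the identity, whose rotation set has interior. Addas-Zanata and Le Calvez proved that a rational vector on the frontier of this set either stays in the rotation set under all small $C^0$-perturbations, or stays out of its interior. Their proof relies on the Dumortier--Rodrigues--Roussarie theory of germs of diffeomorphisms and on a surgery of periodic orbits. We give an elementary proof that needs neither. It uses pseudo-orbits whose jumps are proportional to the displacement, a generating function, and an area estimate.
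\end{abstract}

\maketitle

\section{Introduction and main result}

Suppose that the rotation set of a torus homeomorphism has a rational vector on its frontier. Can one arbitrarily small perturbation expel this vector from the rotation set, while another one makes it an interior point? Motivated by the mode locking in the family of Boyland, de Carvalho and Hall \cite{BCH}, Addas-Zanata and Le Calvez \cite{AL} showed that this can happen for smooth maps, and for area preserving homeomorphisms, but not for analytic area preserving maps. The purpose of this note is to simplify the proof of the last assertion. We first fix the notation.

\dashitem The torus is $\T^2=\R^2/\Z^2$, with projection $\pi:\R^2\to\T^2$. Area means Lebesgue measure, and $B(z,r)$ is the open Euclidean disk of center $z$ and radius $r$.

\dashitem The lifts to $\R^2$ of torus homeomorphisms homotopic to the identity form a space $\widetilde{\mathrm{Diff}}{}_0^0(\T^2)$, with the uniform topology. The lifts of real analytic diffeomorphisms form the subset $\widetilde{\mathrm{Diff}}{}_0^\omega(\T^2)$.

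\dashitem The \emph{rotation set} $\rho(\widetilde f)$ consists of the limits of sequences $(\widetilde f^{n_i}(z_i)-z_i)/n_i$ with $z_i\in\R^2$ and $n_i\to\infty$, see \cite{MZ}.

\begin{theorem}\label{main}
Let $\widetilde f\in\widetilde{\mathrm{Diff}}{}_0^\omega(\T^2)$ preserve area, with $\mathrm{int}(\rho(\widetilde f))\neq\emptyset$, and let $\rho\in\Q^2$. Then $\widetilde f$ has a neighborhood $\mathcal U$ in $\widetilde{\mathrm{Diff}}{}_0^0(\T^2)$ with at least one of these two properties:

\dashitem all the sets $\rho(\widetilde g)$, $\widetilde g\in\mathcal U$, contain $\rho$;

\dashitem all the sets $\rho(\widetilde g)$, $\widetilde g\in\mathcal U$, lie in one closed half-plane whose boundary passes through $\rho$, so that $\rho$ is interior to none of them.
\end{theorem}

This contains Theorem 1 of \cite{AL}, with the half-plane as an additional conclusion. We do not treat the other theorems of that paper.

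The difficulty comes from fixed points of index zero. In \cite{AL}, the germ at such a point is embedded in a formal flow, the flow is shown to satisfy a \L ojasiewicz inequality and to have a characteristic orbit, and the conjugacy theorem of Dumortier, Rodrigues and Roussarie \cite{DRR} provides a topological model. The perturbed map is then modified repeatedly, to move three periodic orbits away from the fixed points and to reach a contradiction with Franks' realization theorem \cite{F2}. The later papers \cite{A,ALiu} use the same local model; the second one obtains a half-plane conclusion for certain rotation segments.

We do not look for a local model. Instead we allow orbits to jump by a small multiple of the displacement. Brouwer's theory forbids such chains to close up, and this has two consequences. Locally, it spreads the points of an orbit apart, so that an area estimate forces an orbit coming out of a fixed point to approach the zero level of a generating function. Globally, it confines the integer translations realized by chains to a half-plane. Besides Poincar\'e recurrence, we quote three classical facts, each stated where it is needed: Franks' lemma, Bendixson's description of zeros of planar vector fields, and the structure of real analytic curves.

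The reduction to finitely many fixed points of index zero follows \cite{AL}, as does the idea of bypassing these points. The combination of pseudo-orbits, recurrence and free disks is due to Franks \cite{F1,F2}, and chains with variable jumps appear in Hurley's work \cite{H}. Our generating function is Poincar\'e's, familiar from the implicit midpoint rule \cite{HLW}. Generating functions have been used at degenerate fixed points by Yan \cite{Y}, and by Le Roux, Seyfaddini and Viterbo \cite{LSV}, who also consider the sectors of the associated Hamiltonian flow.

Section \ref{chains} introduces the chains and Section \ref{local} studies them near a fixed point. Section \ref{global} bounds the displacement of pseudo-orbits in one direction, and Section \ref{proof} deduces the theorem.

\section{Chains and Brouwer's theory}\label{chains}

Let $F\in\widetilde{\mathrm{Diff}}{}_0^\omega(\T^2)$ preserve area, and set
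$$V=F-\mathrm{Id},\qquad v=|V|,\qquad \Omega=\R^2\setminus\fix(F).$$
The index of $F$ along a simple closed curve in $\Omega$ is the winding number of $V$ along it. Until the end of Section \ref{global} we assume:
\begin{equation}\tag{H}
\text{$F$ has index $0$ along every simple closed curve in $\Omega$.}
\end{equation}
A set is \emph{free} if it is disjoint from its image by $F$. We use the following form of Franks' lemma (\cite[Proposition 1.3]{F1}, see also \cite{LR}), valid for any orientation preserving homeomorphism $F$ of the plane: \emph{if $(U_i)_{i\in\Z/n\Z}$ are pairwise disjoint free open topological disks and each $F(U_{i-1})$ meets $U_i$, then $F$ has index $1$ along some simple closed curve.}

Let $L\geq1$ be a Lipschitz constant for $F$, $F^{-1}$ and $V$, and put $c=1/(L+1)$. For $z\in\Omega$, the disk
$$D(z)=B\big(F(z),c\,v(z)\big)$$
is free, because its preimage lies in $B(z,Lc\,v(z))$. In particular $D(z)\subset\Omega$. We write $z\step z'$ if $z'\in D(z)$, and $z\prec z'$ if there is a \emph{chain} $z=z_0\step\cdots\step z_n=z'$ with $n\geq1$. The relation $\prec$ is transitive, open in $\Omega\times\Omega$ and invariant under integer translations. Moreover $z\prec F^n(z)$ for $n\geq1$.

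\begin{lemma}\label{acyclic}
No point satisfies $z\prec z$.
\end{lemma}

\begin{proof}
Otherwise take a closed chain $(z_i)_{i\in\Z/n\Z}$ with $n$ minimal, and consider the segments $\sigma_i=[F(z_i),z_{i+1}]\subset D(z_i)$. If $\sigma_i$ meets $\sigma_j$ with $i\ne j$, the triangle inequality gives
$$|F(z_i)-z_{j+1}|+|F(z_j)-z_{i+1}|\leq|\sigma_i|+|\sigma_j|<c\,v(z_i)+c\,v(z_j).$$
Then $z_i\step z_{j+1}$ or $z_j\step z_{i+1}$, and either relation yields a shorter closed chain. So the segments are disjoint, and we can thicken them to disjoint open topological disks $U_i\subset D(z_i)$. Since $z_i\in U_{i-1}$ and $F(z_i)\in U_i$, Franks' lemma contradicts (H).
\end{proof}

For $0<\kappa\leq c/(2L)$ and $z\in\Omega$, set $\Delta(z)=B(z,\kappa v(z))$. We have $v(z)\leq Lv(F^{-1}(z))$, and $v\geq v(z)/2$ on $\Delta(z)$. Therefore
\begin{equation}\label{detour}
F^{-1}(z)\step\zeta\step F(z)\qquad\text{for all }\zeta\in\Delta(z).
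\end{equation}

\begin{lemma}\label{packing}
For $z\in\Omega$, no point lies in more than two of the disks $\Delta(F^n(z))$, $n\in\Z$. Consequently the sequence $(F^n(z))_{n\in\Z}$ has no cluster point in $\Omega$.
\end{lemma}

\begin{proof}
If $\zeta\in\Delta(F^m(z))\cap\Delta(F^n(z))$ with $n\geq m+2$, then \eqref{detour} gives the closed chain $\zeta\step F^{m+1}(z)\step\cdots\step F^{n-1}(z)\step\zeta$. A cluster point in $\Omega$ would lie in infinitely many of the disks.
\end{proof}

\section{Local study of a fixed point of index zero}\label{local}

Consider an isolated fixed point of $F$, which we place at $0$. This section proves:

\begin{proposition}\label{bypass}
If $b\in\Omega$ and $F^{-n}(b)\to0$ as $n\to+\infty$, then $z\prec b$ for every $z\neq0$ close enough to $0$.
\end{proposition}

By (H) the fixed point has index $0$, so $1$ is an eigenvalue of $DF(0)$. As $\det DF(0)=1$, the matrix $N=DV(0)$ satisfies $N^2=0$. Hence the midpoint map $m=\mathrm{Id}+V/2$ is an orientation preserving diffeomorphism near $0$. The analytic vector field $X=V\circ m^{-1}$ has an isolated zero of index $0$ at the origin, and $DX(0)=N$. By construction, $F$ sends $u-X(u)/2$ to $u+X(u)/2$. Area preservation thus reads $\det(I-DX/2)=\det(I+DX/2)$, that is, $\mathrm{div}\,X=0$. So near $0$ we can write
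$$X=(\partial_yS,-\partial_xS),\qquad S\text{ analytic},\qquad S(0)=0.$$

We need three estimates near $0$. Below, the letter $C$ denotes various constants. Expand $S$ at $u=m(z)$ in the directions $\pm V(z)/2$. The quadratic terms cancel and $\nabla S(u)$ is orthogonal to $X(u)=V(z)$, so
\begin{equation}\label{cubic}
|S(F(z))-S(z)|\leq Cv(z)^3.
\end{equation}
Next, as $z\to0$, we have $V(z)=X(z+V(z)/2)=X(z)+(N/2+o(1))V(z)$. Since $N^2=0$, this gives
\begin{equation}\label{compare}
V(z)=(I+N/2+o(1))X(z),\qquad\text{hence}\qquad C^{-1}v\leq|\nabla S|\leq Cv.
\end{equation}
Finally, the local flow $\phi^t$ of $X$ satisfies $X(\phi^t(z))=D\phi^t(z)X(z)=(I+tN+o(1))X(z)$, uniformly for $t\in[0,2]$. Integrating in $t$ and using \eqref{compare}, we get
\begin{equation}\label{flow}
|\phi^t(z)-F(z)|\leq\big(C|t-1|+o(1)\big)v(z).
\end{equation}

The first lemma says that chains can follow the flow.

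\begin{lemma}\label{sides}
Let $\zeta\neq0$ be close to $0$, with $S(\zeta)=0$. Then either $z\prec\zeta$ for all $z\ne0$ close enough to $0$, or $\zeta\prec z$ for all $z\neq0$ close enough to $0$.
\end{lemma}

\begin{proof}
By \eqref{flow}, there are $\tau>0$ and a neighborhood $U$ of $0$ such that $z\step\phi^t(z)$ for $z\in U\setminus\{0\}$ and $1\leq t\leq1+\tau$. Every $T\geq1+1/\tau$ is a sum of such times $t$. So $z\prec\phi^T(z)$ whenever $T\geq1+1/\tau$ and the trajectory between these points lies in $U\setminus\{0\}$.

Recall Bendixson's theorem \cite{B,ALGM}: \emph{an isolated zero of an analytic planar vector field, of index different from $1$, has arbitrarily small neighborhoods made of finitely many elliptic, parabolic and hyperbolic sectors; its index is $1+(n_e-n_h)/2$, where $n_e$ and $n_h$ count the elliptic and the hyperbolic ones.} The first integral $S$ would vanish identically on an elliptic or parabolic sector, so $X$ has exactly two sectors, both hyperbolic. We take them inside $U$. They are bounded by an incoming separatrix $\Gamma^-$ and an outgoing separatrix $\Gamma^+$, on which $S=0$. The trajectory of any other point $z'\ne0$ near $0$ follows $\Gamma^-$ in the past and $\Gamma^+$ in the future, more and more closely as $z'\to0$. Since $S$ is strictly monotone on a short transversal to $\Gamma^+$, we have $S(z')\neq0$. Thus $\zeta\in\Gamma^-\cup\Gamma^+$.

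Suppose that $\zeta\in\Gamma^+$. Given $z\neq0$ near $0$, choose $z'\in D(z)$ with $S(z')\ne0$. If $z$ is close enough to $0$, the trajectory of $z'$ comes as close as we wish to $\phi^{-1}(\zeta)$, after a time $T$ as large as we wish, without leaving $U$. The condition $\phi^{-1}(\zeta)\step\zeta$ is open, so $z\step z'\prec\phi^T(z')\step\zeta$. If $\zeta\in\Gamma^-$, choose instead $z'$ near $F^{-1}(z)$, with $z'\step z$ and $S(z')\neq0$. The same argument gives $\zeta\step\phi^{-T}(z')\prec z'\step z$.
\end{proof}

The second lemma says that true orbits come within one jump of the level $S=0$. Using \eqref{compare}, we fix $\kappa$ so small that, for $z\neq0$ near $0$,
\begin{equation}\label{gradient}
|\nabla S-\nabla S(z)|\leq\tfrac12|\nabla S(z)|\qquad\text{on }\Delta(z).
\end{equation}

\begin{lemma}\label{level}
If $b\in\Omega$ and $z_n=F^{-n}(b)\to0$, then $S$ has a zero in $\Delta(z_n)$ for infinitely many $n$.
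\end{lemma}

\begin{proof}
Set $Q_r=[-r,r]^2$. We first show that, for $r$ small and all $s>0$,
\begin{equation}\label{area}
\int_{Q_r\cap\{|S|\leq s\}}|\nabla S|\,dx\,dy\leq Crs.
\end{equation}
The zero of $X$ is isolated, so $\partial_xS\not\equiv0$. Write $\partial_xS=y^jg$ with $g$ analytic and $g(x,0)\not\equiv0$. Some derivative $\partial_x^dg$ does not vanish near $0$. By Rolle's theorem, each horizontal segment of $Q_r$ splits into at most $d+1$ intervals on which $S$ is monotone. Each of them contributes at most $2s$ to $\int_{\{|S|\leq s\}}|\partial_xS|\,dx$. Integrating in $y$, and treating $\partial_yS$ in the same way, we obtain \eqref{area}.

Suppose now that $S$ has no zero in $\Delta(z_k)$ for all large $k$, and put $a_k=\kappa v(z_k)|\nabla S(z_k)|$. By \eqref{gradient}, $|S|$ drops by at least $a_k/2$ along a radius of $\Delta(z_k)$ directed by $\pm\nabla S(z_k)$, so $a_k\leq2|S(z_k)|$. Also $|S-S(z_k)|\leq3a_k/2$ on this disk. Therefore
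$$|S|\leq4|S(z_k)|\qquad\text{on }\Delta(z_k).$$
Fix a small $r$. As $0<|S(z_k)|\to0$, there are arbitrarily large $n$ for which $s=|S(z_n)|$ is the maximum of $|S(z_k)|$ over $k\geq n$. For such an $n$, large enough, all the disks $\Delta(z_k)$ with $k\geq n$ lie in $Q_r\cap\{|S|\leq4s\}$. By Lemma \ref{packing} they cover each point at most twice. Using \eqref{cubic}, then \eqref{compare} and \eqref{gradient}, and finally \eqref{area}, we find
$$s\leq\sum_{k>n}|S(F(z_k))-S(z_k)|\leq C\sum_{k>n}v(z_k)^3\leq C'\sum_{k>n}\int_{\Delta(z_k)}|\nabla S|\leq C''rs,$$
with $C''$ independent of $r$ and $n$. This is absurd when $r<1/C''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bypass}]
Lemma \ref{level} gives a large $n$ and a point $\zeta\in\Delta(z_n)$ with $S(\zeta)=0$. By \eqref{detour}, $z_k\prec\zeta\prec b$ for all $k>n$. Since $z_k\to0$, the second case of Lemma \ref{sides} would produce a closed chain. So the first case holds, and $z\prec\zeta\prec b$ for all $z\neq0$ close enough to $0$.
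\end{proof}

\section{Fundamental proposition}\label{global}

An \emph{$\varepsilon$-pseudo-orbit} is a sequence $z_0,\dots,z_n$, $n\geq1$, such that $|z_{i+1}-F(z_i)|<\varepsilon$ for $0\leq i<n$.

\begin{proposition}\label{fundamental}
Assume \textup{(H)}, and that $\pi(\fix(F))$ is finite. Then there exist $\varepsilon>0$, $M>0$ and a unit vector $w$ such that $\langle w,z_n-z_0\rangle\geq-M$ for every $\varepsilon$-pseudo-orbit.
\end{proposition}

\begin{proof}
Choose $\delta>0$ such that distinct fixed points are more than $(L+2)\delta$ apart. Let $W$ be the union of the disks $B(z,\delta)$, $z\in\fix(F)$, and let $K=\R^2\setminus W$. For $\varepsilon\leq\delta$, consecutive points of an $\varepsilon$-pseudo-orbit that lie in $W$ lie in the same disk. So the parts of a pseudo-orbit before its first visit to $K$ and after its last one have uniformly bounded diameter, as does a pseudo-orbit that misses $K$. It is therefore enough to consider pseudo-orbits with both ends in $K$.

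\smallskip
\noindent\emph{Step 1. For $\varepsilon$ small, every $\varepsilon$-pseudo-orbit with both ends in $K$ satisfies $z_0\prec z_n$.}
By transitivity we may assume that the intermediate points are in $W$, hence in a single disk. If the claim fails, there are such $\varepsilon_j$-pseudo-orbits from $a_j$ to $b_j$, with $\varepsilon_j\to0$ and $a_j\not\prec b_j$. After integer translations and extraction, $a_j\to a\in K$, $b_j\to b\in K$, and the lengths are either constant or tend to infinity. In the first case $b=F^n(a)$ for some $n\geq1$. In the second case the points $F^k(a)$ and $F^{-k}(b)$, $k\geq1$, all lie in the closure of one disk of $W$. By Lemma \ref{packing} both sequences converge to its center, and Proposition \ref{bypass} gives $F^k(a)\prec b$ for large $k$. In both cases $a\prec b$. As $\prec$ is open, $a_j\prec b_j$ for large $j$, a contradiction.

\smallskip
\noindent\emph{Step 2. For all $z,z'\in\Omega$, there is $k\in\Z^2$ with $z\prec z'+k$.}
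Fix $z$. The set $R$ of points $z'$ with this property is open and non empty. Let $y\in\Omega\cap\overline R$. Poincar\'e recurrence on $\T^2$ provides $y'\in R$, $n\geq2$ and $k\in\Z^2$ with $F^n(y')-k$ as close to $y$ as we wish. Then $y'\prec F^{n-1}(y')\step y+k$, so $y\in R$. Since $\Omega$ is connected, $R=\Omega$.

\smallskip
\noindent\emph{Step 3.}
Fix $z_*\in\Omega$. The set $\Sigma=\{k\in\Z^2: z_*\prec z_*+k\}$ is closed under addition and, by Lemma \ref{acyclic}, does not contain $0$. Neither does its convex hull, because a vanishing convex combination of integer vectors can be taken with rational coefficients. So there is a unit vector $w$ with $\langle w,k\rangle\geq0$ for all $k\in\Sigma$.

By Step 2, the openness of $\prec$ and the compactness of $\pi(K)$, there is a constant $A$ such that each $z\in K$ satisfies $z_*+k\prec z\prec z_*+k'$ for some $k,k'\in\Z^2\cap B(z,A)$. For a pseudo-orbit as in Step 1, we thus have
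$$z_*+k\prec z_0\prec z_n\prec z_*+k',\qquad |k-z_0|<A,\qquad|k'-z_n|<A.$$
Then $k'-k\in\Sigma$, and $\langle w,z_n-z_0\rangle\geq-2A$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Write $\rho=p/q$ with $p\in\Z^2$ and $q\geq1$, and set $F=\widetilde f^q-p$. If $\widetilde g$ is close to $\widetilde f$, then $G=\widetilde g^q-p$ is uniformly close to $F$, and $\rho(G)=q\rho(\widetilde g)-p$. In particular $\rho(F)$ has interior.

If (H) fails, $F$ has non zero index along some simple closed curve, and so does every $G$ close to $F$. Such a map has a fixed point, so $0\in\rho(G)$. This is the first property.

Assume now (H), and let us check that $Z=\pi(\fix(F))$ is finite. It is the zero set of the analytic function $v^2\not\equiv0$ on $\T^2$. Such a set is a finite graph whose vertices all have even degree, possibly zero \cite{Su}. So if $Z$ is infinite, it contains a simple closed curve $\gamma$. If $\gamma$ is contractible, a lift of $\gamma$ bounds an $F$-invariant disk. This disk meets $\Omega$ by analyticity, and Poincar\'e recurrence gives a recurrent point of $F$ in $\Omega$, contrary to Lemma \ref{packing}. If $\gamma$ is not contractible, $\pi^{-1}(\gamma)$ cuts the plane into $F$-invariant parallel strips of bounded width. Then $\rho(F)$ lies in a line, which is also impossible.

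So Proposition \ref{fundamental} applies. If $\sup|G-F|<\varepsilon$, the orbit segments of $G$ are $\varepsilon$-pseudo-orbits of $F$, and
$$\langle w,G^n(z)-z\rangle\geq-M\qquad\text{for all }z\in\R^2,\ n\geq1.$$
Hence $\rho(G)\subset\{\xi:\langle w,\xi\rangle\geq0\}$, which means that $\rho(\widetilde g)\subset\{\xi:\langle w,\xi-\rho\rangle\geq0\}$. This is the second property.\qed

\end{document}
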